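# Small 3-manifolds of large genus: a proof by Serre's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol proved that there are pure braids in $S^2\times S^1$, with arbitrarily many strands, whose exteriors contain no closed essential surface. He deduced that closed irreducible non-Haken 3-manifolds can have arbitrarily large Heegaard genus. We give a short proof of both results that does not classify or normalize any surface. Instead, an elementary lemma of Serre shows, one strand at a time, that the fibre group fixes a vertex of the tree dual to a closed incompressible surface. The Heegaard genus is then read off from mod 2 homology. The same argument gives small knots of large Heegaard genus.

## 1. Introduction

All 3-manifolds are compact, connected and orientable. Surfaces in them are connected, orientable and properly embedded. A surface other than a sphere is *incompressible* if it has no compressing disc or, equivalently by the loop theorem, if it is $\pi_1$-injective. A 3-manifold is *small* if it is irreducible and every closed incompressible surface in it is boundary-parallel. For a closed manifold this means irreducible and non-Haken. The *rank* of a manifold is the least number of generators of its fundamental group.

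**Theorem A.** *Let $g\ge 2$.*

*(a) There is a pure braid with $g+1$ strands in $S^2\times S^1$ whose exterior is small. This exterior is also the exterior of a $(g+1)$-component link in $S^3$.*

*(b) There is a closed small 3-manifold whose Heegaard genus and rank both equal $g$.*

This contains both main theorems of Agol [1, Theorems 3.1 and 3.2], which answered a question of Reid.

### Previous proofs

Agol drills horizontal curves out of a trivial braid exterior and performs Dehn twists along them. His proof has five steps.

1. The curves are chosen along a closed path in the pants graph. The drilled manifold is cut into ideal octahedra and shown to be hyperbolic.
2. Annular compressions and normal surface theory show that the relevant surfaces are obtained by tubing together pairs of pants.
3. The possible tubings are analysed and excluded.
4. Hatcher's theorem on boundary slopes [3] shows that suitable Dehn fillings create no new surfaces.
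5. A theorem of Moriah and Rubinstein [8] controls the Heegaard genus of the closed fillings.

Li [6] later constructed closed non-Haken manifolds with genus $g$ splittings of arbitrarily large distance, and hence with Heegaard genus exactly $g$. Worden [11] constructed small knots in $S^3$ of every Heegaard genus $g\ge4$, with bounds on their crossing numbers. Both build on Agol's description of surfaces as tubed pants. I know of no earlier proof that avoids it.

### What is new

The contribution is the proof. Steps 1–3 are replaced by one induction (Proposition 3), based on a short lemma about trees. Step 5 is replaced by a count in mod 2 homology. Step 4 is kept, but we quote Hatcher's theorem only for manifolds with a single boundary torus. We use no pants graph, hyperbolic geometry or tubing, and no theorem on Heegaard splittings of Dehn fillings. As in [1], the twisting exponents are not explicit.

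Section 5, which is not needed for Theorem A, obtains small knots of every Heegaard genus $g\ge2$ from the same proposition. We do not recover Li's distance estimates or Worden's crossing number bounds.

Several ideas are borrowed. Drilling and twisting horizontal curves comes from [1], where it is credited to Schleimer, and our curves are about half of Agol's. Passing from small links to closed manifolds by Dehn filling is Reid's idea. Lemma 1 is a form of Serre's lemma [9, §I.6.5], a standard tool for proving property FA; see for example [2].

### Results quoted

We use two classical theorems.

**(H) Hatcher [3].** *If $Y$ is irreducible and $\partial Y$ is a single torus, then only finitely many slopes on $\partial Y$ are boundary slopes of incompressible surfaces other than boundary-parallel annuli.*

Hatcher states this for incompressible, $\partial$-incompressible surfaces. In such a $Y$, an incompressible surface that is $\partial$-compressible is a boundary-parallel annulus [4, §1.2].

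**(S) Stallings [10]; see [5, Theorem 10.2].** *Let $W$ be irreducible, and let $S$ be a component of $\partial W$ other than a sphere. If $\pi_1S\to\pi_1W$ is an isomorphism, then $(W,S)\cong(S\times[0,1],\,S\times\{0\})$.*

Everything else is textbook material. In particular, cutting or gluing along incompressible surfaces preserves irreducibility, and an irreducible manifold with a compressible boundary torus is a solid torus.

## 2. Two standard lemmas

Let a group act on a tree without inversions. An element or subgroup is *elliptic* if it fixes a vertex. Its fixed set is then a subtree.

**Lemma 1.** *Suppose that the subgroup $H=\langle y_1,\dots,y_k\rangle$ is elliptic, and that the elements $x,\ y_1x,\dots,y_kx$ are elliptic. Then $\langle H,x\rangle$ is elliptic.*

*Proof.* If $z$ is elliptic and $v$ is any vertex, then $z$ fixes the midpoint of the segment $[v,zv]$. Indeed, this midpoint is the fixed vertex of $z$ nearest to $v$.

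Take $v$ fixed by $y_ix$. Then $xv=y_i^{-1}v$, so both $x$ and $y_i$ fix the midpoint $m_i$ of $[v,xv]$.

Now let $u$ be a vertex fixed by $H$, and let $w$ be the vertex of the subtree $\operatorname{Fix}(x)$ nearest to $u$. For each $i$, the segment $[u,m_i]$ contains $w$, and $y_i$ fixes both of its ends. So $w$ is fixed by every $y_i$, as well as by $x$. ∎

The second lemma is the usual consequence of (H). We prove it for completeness.

**Lemma 2.** *Let $Y$ be irreducible, with boundary a union of tori, and let $T$ be one of these tori. For all but finitely many slopes $\alpha$ on $T$, the Dehn filling $Y(\alpha)$ is irreducible, and every closed incompressible surface in $Y(\alpha)$ is isotopic into $Y$.*

*Proof.* Call a slope *bad* if it is the boundary slope of an incompressible surface $Q\subset Y$ with $\emptyset\ne\partial Q\subset T$ that is not a boundary-parallel annulus.

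There are only finitely many bad slopes. If $\partial Y=T$, this is (H). Otherwise $\partial Y$ is incompressible, and we glue a trefoil exterior to each boundary torus other than $T$. The result $Y^+$ is irreducible, and $\pi_1Y$ injects into $\pi_1Y^+$, so each $Q$ as above is incompressible in $Y^+$. It is not a boundary-parallel annulus there: the solid torus of the parallelism cannot contain an incompressible gluing torus, so it would lie in $Y$. Now apply (H) to $Y^+$.

Suppose $\alpha$ is not bad, and let $V$ be the filling solid torus. Any closed surface in $Y(\alpha)$ can be isotoped to meet $V$ in meridian discs.

If $Y(\alpha)$ is reducible, choose a sphere $S$ that bounds no ball and meets $V$ in as few discs as possible. It meets $V$, because $Y$ is irreducible. The surface $S\cap Y$ is incompressible, since a compression would give two spheres with fewer discs, one of which bounds no ball. It is not a boundary-parallel annulus, since then $S$ would be isotopic into $V$ and would bound a ball. So $\alpha$ is bad, a contradiction.

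Finally, let $S\subset Y(\alpha)$ be closed and incompressible, and isotope it to meet $V$ in as few discs as possible. If $S\cap Y$ had a compressing disc $D$, then $\partial D$ would bound a disc $D'\subset S$ meeting $V$. By irreducibility we could isotope $D'$ to $D$, which would reduce the number of discs. So $S\cap Y$ is incompressible. It has positive genus and $\alpha$ is not bad, so its boundary is empty. ∎

## 3. The construction and the key step

Fix $g\ge2$. The fibre $P$ will be a disc with $g$ holes in a row. The subsurface $P_j$ will contain the first $j$ holes, and the curve $c_{ij}$ will surround holes $i,\dots,j$.

Precisely, for $1\le j\le g$, let $P_j\subset\mathbb C$ be the closed disc with diameter $[\frac12,\,j+\frac12]$, minus the open discs of radius $\frac14$ about $1,\dots,j$. Put $P=P_g$. Fix numbers $\frac12>\varepsilon_1>\dots>\varepsilon_{g-1}>\frac14$. For $1\le i<j\le g$, let $c_{ij}$ be the circle with diameter $[i-\varepsilon_i,\ j+\varepsilon_i]$. For fixed $j$, the circles $c_{ij}$ are disjoint and lie in the interior of $P_j$.

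Take $\frac12$ as base point. Let $x_k$ be the loop that runs through the upper half-plane to the $k$-th hole, goes once around it anticlockwise, and returns the same way. Then

$$\pi_1P_j=\langle x_1,\dots,x_j\rangle,\qquad c_{ij}\ \text{ is freely homotopic to }\ x_ix_{i+1}\cdots x_j .$$

Let $S^1=\mathbb R/g\mathbb Z$. Let $X$ be the exterior in $P\times S^1$ of the link with components

$$K_{ij}=c_{ij}\times\{j\},\qquad 1\le i<j\le g .$$

The manifold $X$ is irreducible. Indeed, a sphere in $X$ bounds a ball in $P\times S^1$, and this ball contains no $K_{ij}$, because no $K_{ij}$ is null-homotopic.

Let $\mu_{ij}$ be the meridian of $K_{ij}$, and let $\lambda_{ij}$ be the longitude given by the level surface $P\times\{j\}$. Given integers $a_{ij}$, let $M$ be obtained from $X$ by Dehn filling along the slopes $\mu_{ij}+a_{ij}\lambda_{ij}$.

These surgeries are Dehn twists [7]. That is, $M$ is obtained by cutting $P\times S^1$ along $P\times\{j\}$, for $j=2,\dots,g$, and regluing by a map $\tau_j$. With suitable sign conventions, $\tau_j$ is the product over $i<j$ of the $a_{ij}$-th powers of the Dehn twists about the curves $c_{ij}$. So $M$ is a $P$-bundle over $S^1$, and in particular it is irreducible. Since the curves of level $j$ lie in $P_j$,

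$$\tau_j(P_j)=P_j. \tag{1}$$

**Proposition 3.** *For any integers $a_{ij}$, a closed incompressible surface $S\subset M$ that lies in the interior of $X$ is boundary-parallel in $M$.*

*Proof.* The group $G=\pi_1M$ acts without inversions on the Bass–Serre tree dual to $S$. The vertex stabilizers are the conjugates of the fundamental groups of the components of $M\setminus S$. Since $S$ misses $\partial X$,

$$\text{every loop that is freely homotopic into }\partial X\text{ is elliptic.} \tag{2}$$

Call a connected subsurface of a fibre *elliptic* if the image of its fundamental group in $G$ is elliptic. This depends only on the conjugacy class of the image, so it is unchanged by isotopy in $M$.

**Claim.** *For $j=1,\dots,g$, the subsurface $P_j\times\{j+\frac12\}$ is elliptic.*

For $j=1$ this follows from (2), since $x_1$ is freely homotopic into $\partial P$.

Let $j\ge2$. Work in the fibre $P\times\{j-\frac12\}$, and regard its fundamental group $\langle x_1,\dots,x_g\rangle$ as a subgroup of $G$. By induction, $H=\langle x_1,\dots,x_{j-1}\rangle$ is elliptic. This group is also generated by the elements

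$$y_i=x_i\cdots x_{j-1},\qquad 1\le i<j .$$

The loop $x_j$ is freely homotopic into $\partial M\subset\partial X$. The loop $y_ix_j$ is freely homotopic to $c_{ij}\times\{j-\frac12\}$, which slides upwards onto the boundary torus of $X$ around $K_{ij}$. By (2), the elements $x_j$ and $y_ix_j$ are all elliptic. By Lemma 1, so is $\langle x_1,\dots,x_j\rangle$.

Thus $P_j\times\{j-\frac12\}$ is elliptic. By (1), pushing it up through level $j$ is an isotopy onto $P_j\times\{j+\frac12\}$. This proves the claim.

The case $j=g$ says that the fibre group $F$ is elliptic. It is normal in $G$, so the subtree $\operatorname{Fix}(F)$ is $G$-invariant. The group $G$ is generated by $F$ and the loop $t=\{\frac12\}\times S^1\subset\partial M$. By (2), $t$ fixes some vertex $v$. It therefore also fixes the vertex of $\operatorname{Fix}(F)$ nearest to $v$. Hence **$G$ fixes a vertex**.

It follows that some component $W$ of $M$ cut along $S$ has $\pi_1W=G$. Every loop in $M$ can then be homotoped off $S$, so $S$ separates. Write $M=W\cup_SW'$, so that $G=\pi_1W*_{\pi_1S}\pi_1W'$. The factors of an amalgam intersect in the amalgamated subgroup, so

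$$\pi_1W'=\pi_1W\cap\pi_1W'=\pi_1S .$$

Since $M$ is irreducible and $S$ is incompressible, $W'$ is irreducible. By (S), $W'\cong S\times[0,1]$. So $S$ is boundary-parallel. ∎

## 4. Proof of Theorem A

**(a)** Starting from $X$, fill the tori around the $K_{ij}$ one at a time. At each step there are infinitely many slopes $\mu_{ij}+a_{ij}\lambda_{ij}$ with $a_{ij}$ even. Choose one that satisfies the conclusion of Lemma 2 for the manifold obtained so far. (Evenness is needed only in part (b).)

The resulting manifold $M$ is irreducible. A closed incompressible surface in $M$ can be isotoped off the filling solid tori one at a time, in reverse order, because it remains $\pi_1$-injective in each smaller manifold. It then lies in $X$, so it is boundary-parallel by Proposition 3. Thus $M$ is small.

The monodromy of $M$ is a product of Dehn twists and fixes $\partial P$ pointwise. Cap off the $g+1$ boundary circles of $P$ with discs, and extend the monodromy by the identity. The extension is isotopic to the identity of $S^2$, so its mapping torus is $S^2\times S^1$. The centres of the discs trace out a pure braid with $g+1$ strands and exterior $M$.

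Capping off only the $g$ holes shows in the same way that $M$ is the exterior of a closed pure $g$-braid in $D^2\times S^1$. So $M$ is the exterior in $S^3$ of that closed braid together with its axis. In particular, $M$ contains no closed non-orientable surface either.

**(b)** For each component $d$ of $\partial P$, let $t_d$ be a vertical circle on the torus $d\times S^1\subset\partial M$. Fill these $g+1$ tori one at a time, along slopes $t_d+b_d\,d$ with $b_d$ even, again chosen by Lemma 2. The result $N$ is closed and irreducible.

A closed incompressible surface in $N$ would be isotopic into $M$, and so would be parallel to a component of $\partial M$. But these components bound solid tori in $N$. So there is no such surface, and $N$ is small.

The projection $X\subset P\times S^1\to P$ induces a map

$$H_1(X;\mathbb Z/2)\longrightarrow H_1(P;\mathbb Z/2)=(\mathbb Z/2)^g .$$

It is onto, because $X$ contains a fibre. It kills every $\mu_{ij}$ and every $t_d$. Since the $a_{ij}$ and $b_d$ are even, it kills every filling slope, and so factors through $H_1(N;\mathbb Z/2)$. Therefore

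$$g\ \le\ \operatorname{rank}(N)\ \le\ \operatorname{genus}(N).$$

This already gives small manifolds of arbitrarily large Heegaard genus.

For equality, note that the slope $t_d+b_d\,d$ meets $d$ once. So the fibration of $M$ extends to an open book decomposition of $N$ with page $P$. Two pages cut $N$ into two copies of $P\times[0,1]$, which is a handlebody of genus $g$. Hence $\operatorname{genus}(N)\le g$. ∎

## 5. Small knots

The induction in Proposition 3 never crosses level $1$, so any braid can be inserted there. This gives a short proof of the following result. The statement about Heegaard genus is due to Worden [11] for $g\ge4$.

**Theorem B.** *For every $g\ge2$ there is a knot in $S^3$ whose exterior is small and has Heegaard genus and rank equal to $g$.*

*Proof.* Let $\sigma_k$ be the half twist of $P$ that exchanges holes $k$ and $k+1$ and fixes the outer boundary circle $d$ pointwise. It acts on $\pi_1P$ by

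$$(x_k,\,x_{k+1})\longmapsto(x_kx_{k+1}x_k^{-1},\ x_k),$$

and fixes the other generators. Put $\psi=\sigma_1^3\cdots\sigma_{g-1}^3$. This map permutes the holes in a single cycle. Let $B$ be the bundle obtained by cutting $P\times S^1$ along $P\times\{1\}$ and regluing by $\psi$.

Define $X$ and $M$ as in Section 3, with $B$ in place of $P\times S^1$. The proofs of the irreducibility of $X$ and of Proposition 3 are unchanged. So, as in Section 4, we can choose all $a_{ij}\in6\mathbb Z$ so that $M$ is small. Then fill the outer boundary torus along a slope $t+b\,d$ with $b\in6\mathbb Z$, chosen by Lemma 2, and call the result $E$. It is irreducible. A closed incompressible surface in $E$ is parallel to a component of $\partial M$, which cannot be the filled one. So $E$ is small.

The manifold $M$ is the exterior of a connected closed $g$-braid in a solid torus with meridian $d$. The slope $t+b\,d$ meets $d$ once, so the last filling embeds this solid torus in $S^3$, unknotted. Hence $E$ is the exterior of a knot of bridge number at most $g$. Such a knot has tunnel number at most $g-1$, so

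$$\operatorname{rank}(E)\le\operatorname{genus}(E)\le g .$$

For the lower bound we use Fox 3-colourings. Let $\Gamma$ be the group of maps $z\mapsto\pm z+v$ of $\mathbb F_3^{\,g-1}$. Call the maps $z\mapsto -z+v$ *reflections*. Every element of $\Gamma$ has order dividing $6$. The group is generated by the reflections $r_k(z)=-z+e_k$, where $e_1=0$ and $e_2,\dots,e_g$ is a basis.

Fewer than $g$ elements cannot generate $\Gamma$. Indeed, a generating set contains a reflection $r$. After multiplying by $r$ where necessary, its other members are translations, and these must span $\mathbb F_3^{\,g-1}$.

Define $\rho\colon\pi_1P\to\Gamma$ by $\rho(x_k)=r_k$. Any two reflections satisfy $r^2=s^2=(rs)^3=1$. So three applications of the substitution $(r,s)\mapsto(rsr^{-1},r)$ give

$$(r,s)\mapsto(rsr,\,r)\mapsto(s,\,rsr)\mapsto(r,s).$$

Thus $\rho$ is invariant under each $\sigma_k^3$, and hence under $\psi$. It therefore extends to $\pi_1B=\pi_1P\rtimes\langle t\rangle$ with $\rho(t)=1$.

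The resulting surjection $\pi_1X\to\pi_1B\to\Gamma$ kills $t$, every $\mu_{ij}$, and all sixth powers. So it kills every filling curve, and factors through $\pi_1E$. Hence $\operatorname{rank}(E)\ge g$. ∎
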